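\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cost}{cost}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Mean approximation with an arbitrary radial measure]{Mean approximation by polynomials with an arbitrary radial measure in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

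\begin{abstract}
Let $\mu$ be a finite positive measure on the closed unit disk whose part in the open disk is rotation invariant and not compactly supported. For every such $\mu$ and every $0<t<\infty$ we compute the Thomson decomposition of $\Po^t(\mu)$, the closure of the analytic polynomials in $L^t(\mu)$. No growth or regularity condition is imposed. The answer is a real-variable condition which does not depend on $t$. From it we obtain the exact range of validity of Malman's criterion in terms of intervals and of Volberg's criterion in terms of the global logarithmic integral. We also show that in general no family of subsets of the circle, of Beurling--Carleson type or otherwise, can describe the decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an integrable weight on the unit circle $\T$, and let $m$ be normalized arclength. By Szeg\H{o}'s theorem, the analytic polynomials are dense in $L^t(w\,dm)$ precisely when
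\begin{equation}\label{szego}
\int_\T \log w\,dm=-\infty .
\end{equation}
If mass is added in the unit disk $\D$, then the polynomials have to approximate on $\T$ while staying under control in $\D$, and one asks what takes the place of \eqref{szego}. For a radial mass three answers are known. Depending on how fast the mass decays near $\T$, one tests the integrability of $\log w$ on Beurling--Carleson sets, on intervals, or on the whole circle. Each answer has been proved under regularity assumptions on the decay.

Theorem~\ref{thmA} below gives one answer for all radial masses. Theorems~\ref{thmB}, \ref{thmC} and \ref{thmD} explain when it reduces to each of the three known ones.

\subsection{Background and notation}
For a finite positive measure $\mu$ with compact support in the plane and $0<t<\infty$, let $\Po^t(\mu)$ be the closure of the analytic polynomials in $L^t(\mu)$. The space is \emph{irreducible} if it contains no characteristic functions other than $0$ and $1$. Thomson \cite{Th} proved, for $t\ge1$, that $\Po^t(\mu)$ is the direct sum of a full $L^t$-space and of irreducible spaces of analytic functions. His theorem does not say where the summands live.

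We write $\mu_A$ for the restriction of $\mu$ to a Borel set $A$, and regard $L^t(\mu_A)$ as a subspace of $L^t(\mu)$. The circle is identified with $\R/\Z$, so that lengths and distances on it are normalized, and $|A|=m(A)$.

\subsection{The class of measures}
Throughout the paper
\begin{equation}\label{mu}
\mu=\mu_\D+\mu_\T,\qquad d\mu_\T=w\,dm+d\mu_s,
\end{equation}
where $\mu_s$ is singular and $\mu_\D$ is any finite rotation invariant measure on $\D$ which is not supported in a smaller disk. As usual, \emph{splitting} means that $\Po^t(\mu)=\Po^t(\mu_\D)\oplus L^t(\mu_\T)$.

The measure $\mu_\D$ will enter only through the function
\[
M(y)=\log\frac{e\,\mu_\D(\D)}{\mu_\D(\{1-y\le |z|<1\})},\quad y>0,\qquad\qquad M_n=M(2^{-n}).
\]
This function is non-increasing, $M\geq1$, and $M(y)\to\infty$ as $y\to0$. We shall refer to, but not assume, the conditions
\begin{gather}
\inf_n\, 2^{-n}M_n>0, \tag{ExpDec}\label{exp}\\
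\sum_n 2^{-n}\log M_n<\infty. \tag{LogLogInt}\label{loglog}
\end{gather}
If $d\mu_\D=G(1-|z|)\,dA$, with $G$ increasing and $dA$ the normalized area measure, then
\begin{equation}\label{MG}
\log\frac1{G(y)}-C\le M(y)\le \log\frac1{G(y/2)}+\log\frac1y+C,\qquad 0<y\le\tfrac12 .
\end{equation}
In that case the two conditions are equivalent to those with the same names in \cite{M1}, namely $\liminf_{y\to0}y\log(1/G(y))>0$ and $\int_0\log\log(1/G(y))\,dy<\infty$.

\subsection{Main result}

\begin{defn}\label{defscreen}
A \emph{screen} is a sequence $\U=(U_n)_{n\ge1}$ of open subsets of $\T$. Its \emph{shadows} are the functions $\varphi_0=1$,
\[
\varphi_n(x)=\min_{1\le k\le n}\exp\big(-2^k\dist(x,\T\setminus U_k)\big),\qquad \varphi=\lim_{n\to\infty}\varphi_n ,
\]
where $\dist(x,\emptyset)=\infty$. Its \emph{clear set} is $E(\U)=\T\setminus\bigcup_nU_n=\{\varphi=1\}$. The screen is \emph{admissible} for $w$ if
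\[
\cost(\U):=\sum_{n\ge1}M_n\int_{U_n}\varphi_{n-1}\,dm<\infty
\qquad\text{and}\qquad
\int_\T\varphi\,\log^+\frac1w\,dm<\infty ,
\]
with the convention $0\cdot\infty=0$. The set $\core(w)$ is the essential union of the clear sets of all admissible screens.
\end{defn}

One should picture a circular slit in $\D$, placed over $U_n$ at a distance of order $2^{-n}$ from $\T$. Harmonic measure decays exponentially as one moves in under a slit, and the shadows record this decay. The $n$th slit is charged $M_n$ per unit length, with a discount for the shadow cast on it by the earlier slits.

The core is determined up to a set of $m$-measure zero, and $w>0$ almost everywhere on it. We fix a Borel representative with $\mu_s(\core(w))=0$.

\begin{mainthm}\label{thmA}
Let $\mu$ be as in \eqref{mu}, let $0<t<\infty$, and put $F=\T\setminus\core(w)$. Then
\[
\Po^t(\mu)=\Po^t(\mu_\D+\mu_{\T\setminus F})\oplus L^t(\mu_F),
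\]
and the first summand is irreducible. Every non-zero element of that summand restricts to a non-zero analytic function on $\D$, and is non-zero almost everywhere on $\core(w)$.

In particular, splitting occurs if and only if $\int_\T\varphi\log^+(1/w)\,dm=\infty$ for every screen of finite cost whose clear set has positive measure.
\end{mainthm}

\subsection{Work of Malman, and the interval criterion}
Confirming a conjecture of Kriete and MacCluer \cite{KM}, Malman \cite{M1} showed that the analytic summand lives on the intervals on which $\log w$ is integrable. He assumed that $t=2$ and that $d\mu_\D=G(1-|z|)\,dA$, with $G$ increasing, continuously differentiable and subject to \eqref{exp} and \eqref{loglog}. In \cite{M3} he showed that intervals do not suffice when $y\log(1/G(y))\to0$. Together with Theorem~\ref{thmA}, the next result extends his theorem to all $t$, removes the regularity assumptions, and provides the converse.

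\begin{mainthm}\label{thmB}
The following are equivalent.
\begin{enumerate}[(i)]
\item For every $w$, the core is the union of the open intervals on which $\log w$ is integrable.
\item Both \eqref{exp} and \eqref{loglog} hold.
\end{enumerate}
\end{mainthm}

\subsection{Volberg's theorem, and the global criterion}
When \eqref{loglog} fails and $G$ is regular enough, Volberg's theorem \cite{V,VJ} implies that splitting is equivalent to \eqref{szego}. The regularity needed was reduced by Brennan and others, see \cite[Addendum]{Ko}, and its role was studied by Borichev and Volberg \cite[Section 7]{BV}. We find the exact condition.

\begin{mainthm}\label{thmC}
The following are equivalent.
\begin{enumerate}[(i)]
\item For every $w$, splitting occurs if and only if \eqref{szego} holds.
\item There is no summable sequence of positive numbers $y_j$ with
\begin{equation}\label{forbidden}
M(y_j)\sum_{l\ge j}y_l=O(e^j),\qquad j\to\infty .
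\end{equation}
\end{enumerate}
\end{mainthm}

For comparison, \eqref{loglog} says that there is a summable sequence with $M(y_j)=O(e^j)$. Condition (ii) holds if $M\ge M_*\geq 1$ near $0$, where $yM_*(y)$ is non-increasing and $\int_0\log M_*\,dy=\infty$. Indeed, \eqref{forbidden} would give $\{yM_*(y)>Ce^j\}\subset(0,y_j)$, and so $\int_0\log^+(yM_*(y))\,dy<\infty$.

\subsection{Work of Khrushchev, Bergqvist and Malman, and Carleson sets}
Call a closed set $E\subset\T$ an \emph{$M$-Carleson set} if its complementary intervals $\ell$ satisfy $\sum_\ell|\ell|M(|\ell|)<\infty$. For $G(y)=\exp(-h(y)/y)$, with $h$ a gauge function satisfying a Dini-type condition, sets of this kind govern splitting. This is due to Khrushchev \cite{Kh} when $w$ is a characteristic function, and to Bergqvist and Malman \cite{BM} for general $w$. The full decomposition in that range is in \cite{M2}, from which we borrow the word ``core''. The Dini-type condition was removed from Khrushchev's uniqueness theorem in \cite{M3}. In view of these results one might hope that the decomposition is always described by a suitable family of sets. This is false.

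\begin{mainthm}\label{thmD}
\begin{enumerate}[(a)]
\item The core is contained in the essential union of the $M$-Carleson sets on which $\log w$ is integrable. Equality holds if $\sup_nM_{n+1}/M_n<\infty$.
\item There is a smooth increasing $G$ satisfying \eqref{loglog} such that, for $d\mu_\D=G(1-|z|)\,dA$, no family $\mathcal E$ of Borel subsets of $\T$ has the following property: for every $w$, splitting fails if and only if $\log w$ is integrable on some member of $\mathcal E$.
\end{enumerate}
\end{mainthm}

Part (a) covers the gauge weights just mentioned, and also measures with heavy tails. For $d\mu_\D=(1-|z|)^{-1}\log^{-2}\frac{e}{1-|z|}\,dA$, for example, the relevant sets are those with $\sum_\ell|\ell|\log\log(10/|\ell|)<\infty$. The doubling condition in (a) is not necessary for equality, as Theorem~\ref{thmB} shows, and we do not determine the exact range of equality.

\subsection{Methods and plan of the paper}
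Two classical ideas are used. From Khrushchev \cite{Kh} we take the integration of a majorant against the harmonic measure of a subdomain of $\D$. From Volberg \cite{V,VJ} we take the study of an almost analytic function on the set where it dominates its $\bar\partial$-derivative. The main new step is Lemma~\ref{chaintoscreen}, which turns the harmonic measure of an arbitrary subdomain into a screen without changing $M$.

Section~\ref{secprel} collects properties of screens. Section~\ref{secnon} shows that $L^t(\mu_F)\subset\Po^t(\mu)$, and Section~\ref{secan} completes the proof of Theorem~\ref{thmA}. The other three theorems are proved in Section~\ref{seccrit}.

\section{Preliminaries and conventions}\label{secprel}

\subsection{Coordinates and harmonic measure}
We give $z=e^{2\pi i(x+iy)}\in\D$ the coordinates $(x,y)$ and call $y$ its \emph{height}. Note that $1-|z|\le2\pi y$. The open $r$-neighbourhood of a point or set $A$ in $\T$ is $B(A,r)$, and $\Dy_n$ is the family of dyadic intervals of length $2^{-n}$. The letter $C$ denotes constants which may depend on the fixed data of an argument.

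Let $X_s$ be planar Brownian motion started in $\D$, and let $\tau$ be the time at which it reaches $\T$. The harmonic measure $\omega$ of a domain $\Omega\subset\D$ at $z_0$ is the distribution of the first exit point from $\Omega$ when $X_0=z_0$. Thus $\omega_\T\le Cm$. We use two theorems of Doob \cite{D}: almost surely, as $s\uparrow\tau$, the Poisson integral of $f\in L^1(m)$ satisfies $P[f](X_s)\to f(X_\tau)$, and a Green potential $V\not\equiv\infty$ on $\D$ satisfies $V(X_s)\to0$.

The Green function $g$ of $\Omega$ with pole at $z_0$ is extended by zero, and is normalized so that $g=y$ when $\Omega=\D$ and $z_0=0$. Then $\Delta g=\omega$ in $\D\setminus\{z_0\}$. If $\Omega$ contains an annulus $\{0<y<s\}$, then $d\omega=\partial_yg\,dm$ on $\T$.

\subsection{Elementary properties of screens}
If the clear set of a screen is non-empty, then $\varphi_n>0$ and $\log\varphi_n$ is $2^n$-Lipschitz. Since $\varphi_n=\varphi_{n-1}$ off $U_n$, we have
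\begin{equation}\label{weak}
\sum_nM_n\int(\varphi_{n-1}-\varphi_n)\,dm\le\cost(\U),\qquad
|\{\varphi<a\le\varphi_n\}|\le\frac{\cost(\U)}{aM_{n+1}}\quad(a>0).
\end{equation}
The \emph{union} of countably many screens is formed level by level. Its shadows are at most those of each of the screens, its cost is at most the sum of the costs, and its clear set is the intersection of the clear sets.

The next two lemmas show that \eqref{loglog} decides whether a shadow can vanish on a set of positive measure. They are real-variable counterparts of the quasianalyticity theorems of Levinson and Beurling, for which see \cite[Chapter VII]{Ko}.

\begin{lem}\label{arc}
Assume \eqref{loglog}. For $n\ge N\geq1$ put $a_n=n-N+1+\log(M_{n+1}/M_N)$, and let $r_N=\sum_{n\ge N}2^{-n}a_n$. Then $r_N\to0$ as $N\to\infty$. For every interval $J$ and every $N$ there is a screen with
\[
\varphi=0\text{ on }J,\qquad \bigcup_nU_n=B(J,r_N),\qquad \cost(\U)\le2M_N(|J|+2r_N).
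\]
\end{lem}

\begin{proof}
The first claim follows from $a_n\le n+\log M_{n+1}$. Let $U_n=\emptyset$ for $n<N$, and $U_n=B(J,\sum_{k\ge n}2^{-k}a_k)$ for $n\ge N$. On $U_{n+1}$, for $n\geq N$, we have $\varphi_n\le e^{-a_n}=e^{-(n-N+1)}M_N/M_{n+1}$. Hence $\varphi=0$ on $J$, and the cost is at most $M_N|U_N|\sum_{k\ge0}e^{-k}$.
\end{proof}

\begin{lem}\label{dich}
Let $\rho_0\ge\rho_1\ge\dots$ be positive functions on $\T$ such that $\log\rho_n$ is $L2^n$-Lipschitz and $c:=\sum_nM_n\int(\rho_{n-1}-\rho_n)\,dm<\infty$. If $\rho=\lim\rho_n$ vanishes on a set of positive measure but not identically, then \eqref{loglog} holds.
\end{lem}

\begin{proof}
Let $v_j=|\{\rho<e^{-j}\}|$, let $n=n(j)\ge0$ be the least integer with $M_{n+1}\ge e^{2j}$, and put $V=\{\rho_n<e^{-j}\}$. Since $\int(\rho_n-\rho)\,dm\le c/M_{n+1}$, Chebyshev's inequality gives $|V|\ge v_{j+1}-2ce^{-j}$. For large $j$, therefore, $V$ is non-empty, and $B(V,2^{-n}/L)$ lies in $\{\rho<e^{1-j}\}$, which is not all of $\T$. Thus
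\[
2^{-n(j)}/L\le v_{j-1}-|V|\le v_{j-1}-v_{j+1}+2ce^{-j}.
\]
It follows that $\sum_{n\ge1}2^{-n}\lfloor\frac12\log M_n\rfloor=\sum_{j\ge1}2^{-n(j)}<\infty$.
\end{proof}

\subsection{The slit domain of a screen}
Let $\U$ be a screen whose clear set $E$ has positive measure. Let $K_n\subset\D$ be the union of the arcs $\overline Q\times\{2^{-n}\}$, taken over those $Q\in\Dy_n$ with $\dist(Q,\T\setminus U_n)\ge2^{-n}$. Note that $K_1=\emptyset$. The \emph{slit domain} of $\U$ is the component $\Omega$ of $\D\setminus\bigcup_nK_n$ which contains $0$.

\begin{lem}\label{slit}
The harmonic measure $\omega$ of the slit domain at $0$ satisfies:
\begin{enumerate}[(i)]
\item $\omega(A)>0$ whenever $A\subset E$ and $|A|>0$;
\item $d\omega\le C\varphi\,dm$ on $\T$;
\item $\sum_nM_n\,\omega(K_n)\le C\cost(\U)$.
\end{enumerate}
\end{lem}

\begin{proof}
The domain $\Omega$ contains the Jordan domain $\{y>\dist(x,E)\}$, whose boundary is rectifiable and contains $E$. Harmonic measure and arclength are mutually absolutely continuous on such a boundary, by the theorem of F.~and M.~Riesz, so (i) follows from monotonicity of harmonic measure.

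The Green function $g$ is subharmonic off $0$, vanishes on the slits, and satisfies $0\le g\le y$. We claim that, with an absolute constant,
\begin{equation}\label{green}
g(x,y)\le Cy\,\varphi_n(x),\qquad 0<y\le2^{-n}.
\end{equation}
Fix $k\le n$ and put $d=\dist(x,\T\setminus U_k)-2^{1-k}$. It suffices to show that $g(x,y)\le Cye^{-2^kd}$, and we may assume $d>0$. The top side of the rectangle $|x'-x|<d$, $0<y<2^{-k}$ lies in $K_k$. By the maximum principle,
\[
g(x',y)\le2^{-k}\,\frac{\cosh(2^k(x'-x))}{\cosh(2^kd)}\,\frac{\sin(2^ky)}{\sin1}
\]
in the rectangle, because the right-hand side is harmonic, non-negative, and at least $y$ on the vertical sides. Taking $x'=x$ proves the claim.

The same proof gives \eqref{green} for the larger domain from which only $K_1,\dots,K_n$ are removed. Its harmonic measure on $\T$ dominates $\omega_\T$ and has density at most $C\varphi_n$. This proves (ii).

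Let $\overline Q\times\{2^{-n}\}$ be one of the arcs of $K_n$. Since $g\geq0$, the mass which $\omega=\Delta g$ gives to this arc is at most a constant times the maximum of $g$ over its $2^{-n-1}$-neighbourhood in the coordinates $(x,y)$. By \eqref{green} with $n-1$ in place of $n$, and the Lipschitz property of $\log\varphi_{n-1}$, this is at most $C\int_Q\varphi_{n-1}\,dm$. Summation gives (iii).
\end{proof}

\section{The non-analytic summand}\label{secnon}

In this section we prove that $L^t(\mu_F)\subset\Po^t(\mu)$. From a function annihilating the polynomials we construct a domain, from the domain a sequence of smooth densities, and from the densities a screen.

\subsection{From an annihilator to a domain}

\begin{lem}\label{anntodomain}
Let $1<t<\infty$ and $1/t+1/t'=1$, and suppose that $h\in L^{t'}(\mu)$ satisfies $\int ph\,d\mu=0$ for all polynomials $p$. Then $h=0$ almost everywhere with respect to $\mu_s$. If $A\subset\{x\in\T: h(x)w(x)\ne0\}$ and $|A|>0$, then there is a domain $\Omega\subset\D$ whose harmonic measure $\omega$ at some point satisfies
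\begin{equation}\label{gooddomain}
\omega(A)>0,\qquad \int_\D M(20y)\,d\omega<\infty,\qquad \int_\T\log^+\frac1w\,d\omega<\infty .
\end{equation}
\end{lem}

\begin{proof}
Put $d\sigma=h\,d\mu_\D$ and $f=hw\in L^1(m)$. Sweeping $\sigma$ onto $\T$ by the Poisson kernel gives an absolutely continuous measure, whose sum with $h\,d\mu_\T$ annihilates the polynomials. By the F.~and M.~Riesz theorem on analytic measures, $h\,d\mu_s=0$.

The definition of $M$ shows that $\mu_\D(\{\zeta:M(1-|\zeta|)\ge a\})\le Ce^{-a}$. By H\"older's inequality,
\begin{equation}\label{sigmatail}
\int_\D e^{M(1-|\zeta|)/2t}\,d|\sigma|(\zeta)<\infty .
\end{equation}

\emph{Step 1: an almost analytic function.}
Let $D_\zeta$ be the disk with centre $\zeta$ and radius $\varepsilon_\zeta=(1-|\zeta|)/4$. By translating and rescaling a fixed smooth radial bump we obtain functions $\gamma_\zeta\ge0$, supported in $D_\zeta$, with $\int\gamma_\zeta\,dA=1$. They satisfy $\gamma_\zeta\le C\varepsilon_\zeta^{-2}$ and $|\nabla\gamma_\zeta|\le C\varepsilon_\zeta^{-3}$. The function $b=\int\gamma_\zeta\,d\sigma(\zeta)$ is smooth in $\D$ and integrable, and $\int(1-|z|)|\nabla b|\,dA<\infty$. By the mean value property, the measure $d\nu=f\,dm+b\,dA$ annihilates the polynomials. Set
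\[
\Phi(z)=\int\frac{d\nu(\zeta)}{\zeta-z}=\int\Big(\frac1{\zeta-z}+\frac{\bar z}{1-\bar z\zeta}\Big)\,d\nu(\zeta),\qquad z\in\D .
\]
Then $\Phi$ is smooth and $\bar\partial\Phi=-b$. For $\zeta\in\T$ the last kernel is $\bar\zeta$ times the Poisson kernel. For $\zeta\in\D$ it is $-2\partial_\zeta\mathcal G(z,\zeta)$, where $\mathcal G(z,\zeta)=\log|(1-\bar z\zeta)/(\zeta-z)|$. Integrating by parts in each bump, we get
\[
\big|\Phi(z)-P[\bar\zeta f](z)\big|\le V(z):=2\int_\D\mathcal G(z,\zeta)|\partial b(\zeta)|\,dA(\zeta),
\]
and $V$ is a finite Green potential. Thus $|\Phi|$ has the superharmonic majorant $P[|f|]+V$, and almost surely
\begin{equation}\label{pathlimit}
|\Phi(X_s)|\to|f(X_\tau)|\qquad\text{as }s\uparrow\tau .
\end{equation}

\emph{Step 2: the domain.}
The function
\[
\eta(z)=\exp\Big(-\frac1{2t}\int_2^3M\big(s(1-|z|)\big)\,ds\Big)
\]
is continuous in $\D$ and tends to $0$ at $\T$. It satisfies
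\begin{equation}\label{eta}
\log\frac1{\eta(z)}\ge\frac{M(20y)}{2t},\qquad\text{and}\qquad \frac1{\eta}\le e^{M(1-|\zeta|)/2t}\ \text{ on }D_\zeta .
\end{equation}
By \eqref{pathlimit}, almost every path with $X_\tau\in A$ stays in a single component of the open set $\{|\Phi|>\eta\}$ from some rational time until $\tau$. There are countably many components and rational times. By the Markov property there are a component $\Omega$ and a point $z_0\in\Omega$ whose harmonic measure has $\omega(A)>0$.

\emph{Step 3: a Jensen inequality.}
Exhaust $\Omega$ by relatively compact smooth domains $\Omega_k\ni z_0$, with Green functions $g_k$ and harmonic measures $\omega_k$ at $z_0$. We claim that, uniformly in $k$ and $\zeta$,
\begin{equation}\label{cacc}
\int\gamma_\zeta|\nabla g_k|\,dA\le C .
\end{equation}
If $\zeta$ is close to $\T$, then on the double of $D_\zeta$ the function $g_k$ is subharmonic and $0\le g_k\le\mathcal G(z_0,\cdot)\le C\varepsilon_\zeta$. Caccioppoli's inequality gives $\int_{D_\zeta}|\nabla g_k|^2\,dA\le C\varepsilon_\zeta^2$, and \eqref{cacc} follows. For the other $\zeta$ the functions $\gamma_\zeta$ are uniformly bounded, and $\int_\D|\nabla g_k|\,dA\le C$ because $g_k$ is a fixed multiple of the logarithmic potential of $\omega_k-\delta_{z_0}$.

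In $\Omega$ we have $\Delta\log|\Phi|=-4\Re\partial(b/\Phi)$ and $|\Phi|>\eta$. Apply Green's formula and integrate by parts once, using that $g_k=0$ on $\partial\Omega_k$. By \eqref{eta}, \eqref{cacc} and \eqref{sigmatail},
\[
\Big|\log|\Phi(z_0)|-\int\log|\Phi|\,d\omega_k\Big|\le C\int_{\Omega_k}|\nabla g_k|\,\frac{|b|}{\eta}\,dA\le C .
\]
Also $\int|\Phi|\,d\omega_k\le P[|f|](z_0)+V(z_0)$. Hence $\int\log^+(1/|\Phi|)\,d\omega_k\le C$.

The exit times from $\Omega_k$ increase to the exit time from $\Omega$, and $|\Phi|=\eta$ on $\partial\Omega\cap\D$. So \eqref{pathlimit} and Fatou's lemma give
\[
\int_\D\log\frac1\eta\,d\omega+\int_\T\log^+\frac1{|f|}\,d\omega<\infty .
\]
With \eqref{eta}, this proves the second assertion in \eqref{gooddomain}. The third follows from $\omega_\T\le Cm$ and the identity
\[
\frac1t\log\frac1w=\log\frac1{|f|}+\frac1{t'}\log\big(|h|^{t'}w\big),
\]
valid where $f\ne0$, since $|h|^{t'}w\in L^1(m)$.
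\end{proof}

\subsection{From a domain to a chain of densities}
Put $L=160$. By a \emph{chain} we mean a sequence $1=\rho_0\ge\rho_1\ge\dots$ of positive $C^1$ functions on $\T$ such that, with $\psi_n=\rho_{n-1}-\rho_n$,
\begin{equation}\label{chain}
|\rho_n'|\le L2^n\rho_n,\qquad|\psi_n'|\le L2^n\psi_n,\qquad\sum_{n\ge1}M_n\int\psi_n\,dm<\infty .
\end{equation}
The average of two chains is a chain.

\begin{lem}\label{domaintochain}
Let $\omega$ be the harmonic measure of a domain $\Omega\subset\D$ at $z_0$. If $\omega(\T)>0$ and $\int_\D M(20y)\,d\omega<\infty$, then a positive multiple of the density of $\omega_\T$ is almost everywhere the limit of a chain.
\end{lem}

\begin{proof}
Let $u\ge0$ be harmonic in $\{0<y<s\}$ and vanish on $\T$. In polar coordinates around a point of $\T$ we have $u=\sum_{k\geq1}c_k(r/s)^k\sin k\theta$, and $|c_2|\le2c_1$ because $|\sin2\theta|\le2\sin\theta$ on $[0,\pi]$. Therefore
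\begin{equation}\label{bharnack}
|\partial_x\partial_yu|\le(4/s)\,\partial_yu\qquad\text{on }\T .
\end{equation}

Put $s_n=2^{-n}/40$, and fix $n_0\geq1$ such that $z_0$ has height greater than $s_{n_0}$. For $n\ge n_0$ let $K^n$ be the part of $\D\setminus\Omega$ at height at least $s_n$. The component of $\D\setminus K^n$ containing $\Omega$ contains $\{0<y<s_n\}$, since $\omega(\T)>0$. Let $g_n$ be its Green function with pole at $z_0$, and let $\rho_n=\partial_yg_n>0$ on $\T$. Applying \eqref{bharnack} to $g_n$ and to $g_{n-1}-g_n\ge0$ gives the first inequality in \eqref{chain} for $n\ge n_0$ and the second for $n>n_0$.

Let $\mathcal A_n$ be the event that the path from $z_0$ reaches $\T$ without meeting $K^n$. Then $\rho_n\,dm$ is the distribution of $X_\tau$ on $\mathcal A_n$, so $\rho_n$ decreases to the density of $\omega_\T$. On $\mathcal A_{n-1}\setminus\mathcal A_n$ the path leaves $\Omega$ at a point of $\D$ of height $y<s_{n-1}$, and there $M(20y)\ge M_n$. These events are disjoint, so
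\[
\sum_{n>n_0}M_n\int\psi_n\,dm\le\int_\D M(20y)\,d\omega<\infty .
\]
Finally, let $\rho_n$ be the constant $2\max\rho_{n_0}$ for $n<n_0$, and divide the whole sequence by this constant.
\end{proof}

\subsection{A dilation of sets}
The functions $\log\rho_n$ may be much steeper than the logarithms of shadows. To flatten them we enlarge their level sets, and we need exact control of the measure of the \emph{difference} of two enlarged sets. This is provided by F.~Riesz's rising sun construction.

\begin{lem}\label{dilation}
Let $\beta\ge2$ be an integer. To each finite union of intervals $W\subset\T$ with $\beta^2|W|<1$ one can assign a set $\wt W$, increasing with $W$, so that:
\begin{enumerate}[(i)]
\item $W\subset\wt W$ up to a finite set, and $|\wt W|=\beta^2|W|$;
\item if $W$ is a union of intervals from $\Dy_n$, then so is $\wt W$, up to a finite set;
\item if $W+[-r,r]\subset W'$, then $\wt W+[-\beta r,\beta r]\subset\wt{W'}$.
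\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\beta|W|<1$, lift $W$ periodically to $\R$, and put
\[
q(x)=\sup_{z\le x}\big(\beta|W\cap[z,x]|-(x-z)\big),\qquad T^+W=\{q>0\}.
\]
The function $q$ is periodic, continuous and piecewise linear. Apart from finitely many points in each period, it is positive with slope $\beta-1$ on $W$, has slope $-1$ on $T^+W\setminus W$, and vanishes elsewhere. Integrating $q'$ over a period gives $|T^+W|=\beta|W|$. If $W$ is a union of intervals from $\Dy_n$, then $q$ takes values in $2^{-n}\Z$ at their endpoints. So on the interior of each interval of $\Dy_n$ it is either positive or identically zero.

The operation $T^+$ is increasing and commutes with translations. Moreover,
\begin{equation}\label{push}
W+[0,r]\subset W'\quad\Longrightarrow\quad T^+W+[0,\beta r]\subset T^+W'.
\end{equation}
Indeed, suppose that $\beta|W\cap[z,x]|>x-z$ and $0\le s\le r$. The set $W'\cap[z,x+\beta s]$ contains $(W\cap[z,x])+[0,s]$, whose measure is at least $|W\cap[z,x]|+s$. Hence $x+\beta s\in T^+W'$.

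Let $T^-$ be the mirror image of $T^+$, and put $\wt W=T^-T^+W$. Then (i) and (ii) hold. Under the hypothesis of (iii), $T^+W'$ contains $T^+W+[0,\beta r]$ by \eqref{push}, and it contains $T^+W+[-r,0]$ by translation. Apply $T^-$, using translation for the first inclusion and the mirror image of \eqref{push} for the second.
\end{proof}

\subsection{From a chain to a screen}

\begin{lem}\label{chaintoscreen}
There is an absolute constant $C_1$ with the following property. If $\rho$ is the limit of a chain and $|\{\rho=0\}|<\delta<1/C_1$, then there is a screen of finite cost with $|\bigcup_nU_n|\le C_1\delta$ and $\varphi\le C\rho$ almost everywhere.
\end{lem}

\begin{proof}
Put $C_0=e^{4L}$, fix an integer $\Gamma\ge2C_0+1$, and let $\beta=8\Gamma^2L$ and $C_1=\beta^2$.

\emph{Step 1: dyadic level sets.}
Write $\lambda_n=\log(1/\rho_n)$ and $d_n=\lambda_n-\lambda_{n-1}\ge0$. We have $|d_n'|\le4L2^nd_n$. Where $d_n\ge1$ this follows from $|\lambda_n'|\le L2^n$. Where $d_n\le1$, differentiate $1-e^{-d_n}=\psi_n/\rho_{n-1}$ to get $|d_n'|\le2L2^n(e^{d_n}-1)$.

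Let $\bar d_n$ be the step function equal to $\sup_Qd_n$ on each half-open $Q\in\Dy_n$. Then $d_n\le\bar d_n\le C_0d_n$. The functions $\Lambda_0=0$ and $\Lambda_n=\bar d_1+\dots+\bar d_n$ therefore satisfy
\[
\lambda_n\le\Lambda_n\le C_0\lambda_n,\qquad
e^{-\Lambda_{n-1}}-e^{-\Lambda_n}\le\rho_{n-1}(1-e^{-C_0d_n})\le C_0\psi_n .
\]
By \eqref{chain} and Fubini's theorem,
\[
\int_0^\infty e^{-u}\sum_nM_n\,|\{\Lambda_{n-1}\le u<\Lambda_n\}|\,du<\infty .
\]
Hence there is $\theta\in(0,1)$ for which the sets $W_{n,j}=\{\Lambda_n>j-\theta\}$, $j\ge1$, satisfy
\begin{equation}\label{Wcost}
\sum_{n,j\geq1}M_ne^{-j}\,|W_{n,j}\setminus W_{n-1,j}|<\infty .
\end{equation}
Each $W_{n,j}$ is a union of intervals from $\Dy_n$. These sets increase with $n$ and decrease with $j$. On $W_{n,\Gamma j}$ we have $\lambda_n>2j$, so the Lipschitz bound for $\lambda_n$ gives
\begin{equation}\label{margin}
W_{n,\Gamma j}+[-j2^{-n}/L,\ j2^{-n}/L]\subset W_{n,j}.
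\end{equation}
Since $W_{n,j}\subset\{\rho<e^{-(j-1)/C_0}\}$, we can fix $j_0\geq1$ such that $|W_{n,j_0}|<\delta$ for all $n$.

\emph{Step 2: flattening.}
Apply Lemma~\ref{dilation} to the sets $W_{n,j}$ with $j\ge j_0$. Let $\kappa_n(x)$ be the largest $j\ge j_0$ with $x\in\wt W_{n,j}$, and let $\kappa_n(x)=0$ if there is none. From now on we disregard the dyadic endpoints. Then $\kappa_n$ has a constant value $\kappa_n(Q)$ on each $Q\in\Dy_n$. Also $0=\kappa_0\le\kappa_1\le\dots$, and $\lambda_n\le\Lambda_n\le\kappa_n+j_0$.

Let $S_n=\{\kappa_n>\kappa_{n-1}\}$. A point of $S_n$ lies in $\wt W_{n,j}\setminus\wt W_{n-1,j}$ for $j=\max(\kappa_{n-1}+1,j_0)$, and then $e^{-\kappa_{n-1}}\le e^{j_0-j}$. By Lemma~\ref{dilation}(i), that difference set has measure $\beta^2|W_{n,j}\setminus W_{n-1,j}|$. So \eqref{Wcost} yields
\begin{equation}\label{Scost}
\sum_nM_n\int_{S_n}e^{-\kappa_{n-1}}\,dm<\infty .
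\end{equation}
Suppose that $\kappa_n(x)\ge\Gamma j_0$. Use \eqref{margin} and Lemma~\ref{dilation}(iii) with $j=\lfloor\kappa_n(x)/\Gamma\rfloor$, which is at least $j_0$ and at least $\kappa_n(x)/2\Gamma$. By the choice of $\beta$, we obtain
\begin{equation}\label{flat}
\kappa_n\ge\max\Big(j_0,\frac{\kappa_n(x)}{2\Gamma}\Big)\qquad\text{on }B\big(x,\,4\Gamma\kappa_n(x)2^{-n}\big).
\end{equation}

\emph{Step 3: the screen.}
Select those $Q\in\Dy_n$ for which $Q\subset S_n$ and $\kappa_n(Q)\ge\Gamma j_0$. Let $U_n$ be the union of the sets
\[
Q^*=B\big(Q,\,4\Gamma\kappa_n(Q)2^{-n}\big)
\]
over the selected $Q$. By \eqref{flat}, $U_n\subset\wt W_{n,j_0}$. The latter sets increase with $n$, so $|\bigcup_nU_n|\le\beta^2\delta$.

Suppose that $\kappa_n(x)\ge\Gamma j_0$, and let $k\le n$ be the first index with $\kappa_k(x)=\kappa_n(x)$. The interval of $\Dy_k$ containing $x$ is selected, so $2^k\dist(x,\T\setminus U_k)\ge4\Gamma\kappa_n(x)$. Allowing a constant for the points where $\kappa_n<\Gamma j_0$, we conclude that
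\begin{equation}\label{shadowbound}
\varphi_n\le Ce^{-4\Gamma\kappa_n}\qquad\text{almost everywhere},
\end{equation}
with $C$ independent of $n$. In particular $\varphi_n\le Ce^{j_0}\rho_n$.

It remains to estimate the cost. Let $Q\in\Dy_n$ be selected and put $\kappa=\kappa_n(Q)$. On $Q^*\setminus S_n$ we have $\kappa_{n-1}=\kappa_n\ge\kappa/2\Gamma$ by \eqref{flat}. Hence \eqref{shadowbound} gives
\[
\int_{Q^*\setminus S_n}\varphi_{n-1}\,dm\le C(1+8\Gamma\kappa)e^{-2\kappa}|Q|\le Ce^{-\kappa}|Q|\le C\int_Qe^{-\kappa_{n-1}}\,dm .
\]
Sum over the selected $Q$, and apply \eqref{shadowbound} directly on $S_n$. We get $\int_{U_n}\varphi_{n-1}\,dm\le C\int_{S_n}e^{-\kappa_{n-1}}\,dm$, and the cost is finite by \eqref{Scost}.
\end{proof}

\subsection{The inclusion}

\begin{prop}\label{nonanalytic}
For $0<t<\infty$ we have $L^t(\mu_F)\subset\Po^t(\mu)$.
\end{prop}

\begin{proof}
For $t\le1$, the space $L^2(\mu_F)$ is dense in $L^t(\mu_F)$ and $\Po^2(\mu)\subset\Po^t(\mu)$. So we may assume $t>1$. By the Hahn--Banach theorem, it is enough to show that every annihilator $h\in L^{t'}(\mu)$ of the polynomials vanishes $\mu$-almost everywhere on $F$.

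Suppose that some $h$ does not. By Lemma~\ref{anntodomain}, the set $F\cap\{hw\ne0\}$ has positive $m$-measure. By Lemmas~\ref{anntodomain} and~\ref{domaintochain}, there is a chain whose limit $\rho$ is positive on a set $A\subset F$ with $|A|>0$ and satisfies $\int\rho\log^+(1/w)\,dm<\infty$. We shall find a screen of finite cost with $\varphi\le C\rho$ almost everywhere and $|E(\U)\cap A|>0$. This screen is admissible, which contradicts the definition of $F$.

If $\rho>0$ almost everywhere, apply Lemma~\ref{chaintoscreen} with $C_1\delta<|A|$.

Otherwise \eqref{loglog} holds, by Lemma~\ref{dich}. Put $\varepsilon=1/(8C_1+8)$, and choose an interval $I$ with $|I|<1/2$ and $|I\setminus A|<\varepsilon|I|$. Let $I'$ and $I''$ be the concentric intervals of lengths $|I|/2$ and $|I|/4$. Lemma~\ref{arc} gives a screen of finite cost whose shadow vanishes on $I'$ and whose clear set contains $\T\setminus I$. By Lemmas~\ref{slit} and~\ref{domaintochain}, its slit domain produces a chain whose limit $\chi$ vanishes almost everywhere on $I'$ and is positive almost everywhere off $I$.

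The function $(\rho+\chi)/2$ is the limit of a chain, and its zero set has measure less than $\varepsilon|I|$. By Lemma~\ref{chaintoscreen}, there is a screen $\U'$ of finite cost whose shadow is at most $C(\rho+\chi)$ and for which $|\T\setminus E(\U')|\le C_1\varepsilon|I|$. By Lemma~\ref{arc}, there is a screen $\U''$ of finite cost whose shadow vanishes off $I'$ and whose clear set contains $I''$. The union $\U$ of $\U'$ and $\U''$ has finite cost and satisfies $\varphi\le C\rho$ almost everywhere. Finally,
\[
|E(\U)\cap A|\ge\big(\tfrac14-C_1\varepsilon-\varepsilon\big)|I|>0. \qedhere
\]
\end{proof}

\section{The analytic summand}\label{secan}

Here $0<t<\infty$, and $\|p\|^t=\int|p|^t\,d\mu$. The integral means of a polynomial increase with the radius and $\mu_\D$ is rotation invariant, so
\begin{equation}\label{means}
\int_\T|p(r\zeta)|^t\,dm(\zeta)\le Ce^{M(1-r)}\|p\|^t,\qquad0<r<1 .
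\end{equation}
Consequently, polynomials which converge to $f$ in $\Po^t(\mu)$ converge locally uniformly in $\D$ to an analytic function $f_\D$. This function depends only on $f$ and agrees with it $\mu_\D$-almost everywhere.

\subsection{A Khinchin--Ostrowski property}
When $M$ grows slowly, the pointwise bounds that follow from \eqref{means} lose too much. We therefore work with the integral means themselves.

\begin{lem}\label{KO}
Let $\U$ be an admissible screen, and let $A\subset E(\U)$ have positive measure. If polynomials $p_k$ are bounded in $L^t(\mu)$ and tend to $0$ in $m$-measure on $A$, then $p_k(0)\to0$.
\end{lem}

\begin{proof}
Let $\omega$ be as in Lemma~\ref{slit}, and let $p$ be a polynomial. Fix $n\ge2$, put $r=1-2^{-n}$, and let $H$ be the Poisson integral of $\zeta\mapsto|p(r\zeta)|^t$. For $z\in K_2\cup\dots\cup K_n$ we have $1-|z|\ge2(1-r)$, and so $|z/r-z|\le(1-|z|)/2$. By subharmonicity and Harnack's inequality, $|p(z)|^t\le H(z/r)\le3H(z)$. Since $\int H\,d\omega=H(0)$, the estimate \eqref{means} gives
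\[
\int_{K_2\cup\dots\cup K_n}|p|^t\,d\omega\le Ce^{M_n}\|p\|^t .
\]
For each integer $j\ge1$, apply this to the last index $n\geq2$ with $j\le M_n<j+1$, if there is one. Summing over $j$, we obtain
\[
\sum_ne^{-2M_n}\int_{K_n}|p|^t\,d\omega\le C\sum_je^{-2j}e^{j+1}\|p\|^t\le C\|p\|^t .
\]
On $K_n$ we use $\log^+|p|^t\le2M_n+e^{-2M_n}|p|^t$, and on $\T$ we use $\log^+|p|^t\le\log^+(1/w)+|p|^tw$. By Lemma~\ref{slit}(ii),(iii) and admissibility,
\[
\int\log^+|p|^t\,d\omega\le C(1+\|p\|^t).
\]
Subharmonicity of $\log|p_k|$ now gives
\[
\log|p_k(0)|\le C-\int_A\log^+\frac1{|p_k|}\,d\omega .
\]
The right-hand side tends to $-\infty$, because $\omega(A)>0$ and $\omega_\T\le Cm$.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{unique}
Let $f\in\Po^t(\mu)$.
\begin{enumerate}[(i)]
\item If $f$ vanishes on a subset of $\core(w)$ of positive measure, then $f_\D\equiv0$.
\item If $f_\D\equiv0$, then $f=0$ almost everywhere on $\core(w)$.
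\end{enumerate}
\end{prop}

\begin{proof}
Let $p_k\to f$. If $f_\D(0)=0$, then the polynomials $(p_k-p_k(0))/z$ converge uniformly on $\{|z|\le1/2\}$ and in $L^t(\mu)$ on the rest of the closed disk. Hence $f/z\in\Po^t(\mu)$.

In case (i), $f$ vanishes on a subset of positive measure of the clear set of some admissible screen. Since $w>0$ there, Lemma~\ref{KO} gives $f_\D(0)=0$. The same applies to $f/z$, to $f/z^2$, and so on. Thus $f_\D\equiv0$.

In case (ii), $z^nf\in\Po^t(\mu)$ for all $n\in\Z$. Trigonometric polynomials are dense in $L^t(|f|^t\,d\mu_\T)$, so $1_A\in\Po^t(\mu)$ for $A=\{x\in\T:f(x)\ne0\}$. The function $1-1_A$ equals $1$ in $\D$ and vanishes on $A$. By (i), $|A\cap\core(w)|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{nonanalytic}, $\Po^t(\mu)$ contains $L^t(\mu_F)$, and hence also $p-p1_F$ for every polynomial $p$. This gives the decomposition. The assertions about non-zero elements of the first summand follow from Proposition~\ref{unique}.

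If $f$ is a characteristic function in that summand, then $f_\D^2=f_\D$ almost everywhere on some circle of positive radius, so $f_\D\equiv0$ or $f_\D\equiv1$. Applying Proposition~\ref{unique}(ii) to $f$ or to $1-f$ shows that $f$ is trivial. Finally, the same proposition shows that splitting occurs exactly when $|\core(w)|=0$.
\end{proof}

\section{The three classical criteria}\label{seccrit}

By Theorem~\ref{thmA}, what remains is a study of screens.

\subsection{Carleson sets}

\begin{proof}[Proof of Theorem~\ref{thmD}(a)]
Let $\U$ be an admissible screen with non-empty clear set. Suppose that $\varphi(x)<e^{-2}$, and let $n$ be the first index with $\varphi_n(x)<e^{-2}$. Then $B(x,2^{1-n})\subset U_n$, and $\varphi_{n-1}\ge e^{-3}$ on this interval. It contains $2Q$, the open concentric double of the interval $Q\in\Dy_n$ containing $x$. Summing over the distinct intervals $Q$ obtained in this way, we get
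\[
\sum_Q|2Q|\,M(|2Q|)\le2e^3\cost(\U).
\]
The closed set $E'=\T\setminus\bigcup_Q2Q$ contains $E(\U)$. On it $\varphi\ge e^{-2}$, so $\log w$ is integrable on $E'$. A complementary interval $\ell$ of $E'$ is a union of intervals $2Q$, and for each of them $M(|2Q|)\ge M(|\ell|)$. Hence $E'$ is an $M$-Carleson set. This proves the inclusion.

Now assume that $M_{n+1}\le CM_n$. Then \eqref{loglog} holds, and $r_N\le C2^{-N}$ in Lemma~\ref{arc}. Let $E$ be an $M$-Carleson set on which $\log w$ is integrable, with complementary intervals $\ell_i$. Apply Lemma~\ref{arc} to each $\ell_i$. For $i>i_0$ choose $N$ with $2^{-N}\le|\ell_i|<2^{1-N}$, so that the cost is at most $C|\ell_i|M(|\ell_i|)$ and $r_N\le C|\ell_i|$. For each $i\le i_0$ choose $N$ so large that $r_N<i_0^{-2}$.

The union of these screens has finite cost and its shadow vanishes off $E$, so it is admissible. Its clear set contains all of $E$ except for a set of measure at most $2/i_0+C\sum_{i>i_0}|\ell_i|$. Let $i_0\to\infty$.
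\end{proof}

\subsection{Intervals}

\begin{lem}\label{spikes}
If \eqref{exp} fails, then there is a weight $w\le1$ with $\core(w)=\T$ and $\int_I\log w\,dm=-\infty$ for every interval $I$.
\end{lem}

\begin{proof}
Choose $n_1<n_2<\dots$ with $2^{-n_k}M_{n_k}\le k^{-3}$, and a dense sequence $(x_k)$ in $\T$. Put $J_k=B(x_k,2^{-n_k})$ and $\log(1/w)=\sum_k2^{n_k}1_{J_k}$. Every interval contains infinitely many $J_k$, so $\log w$ is integrable on none.

Let $U_{n_k}=B(x_k,k2^{-n_k})$ for $k\ge k_0$, and let all other $U_n$ be empty. Both the cost of this screen and $|\bigcup_nU_n|$ are at most $2\sum_{k\ge k_0}k^{-2}$. For $k\ge k_0$ we have $\varphi\le e^{1-k}$ on $J_k$, so the screen is admissible. Let $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume (ii). By \eqref{exp}, an $M$-Carleson set is a finite union of intervals and points. So Theorem~\ref{thmD}(a) shows that the core is contained in the union described in (i). Conversely, if $\log w$ is integrable on an open interval $I$, then Lemma~\ref{arc} with $J=\T\setminus I$ gives admissible screens whose clear sets exhaust $I$.

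If \eqref{exp} fails, then (i) fails by Lemma~\ref{spikes}. If \eqref{loglog} fails, take $w=1_I$ with $0<|I|<1$. The shadow of an admissible screen vanishes almost everywhere off $I$. By \eqref{weak} and Lemma~\ref{dich}, its clear set is empty, and again (i) fails.
\end{proof}

\subsection{The whole circle}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $\log w$ is integrable, then the empty screen is admissible and there is no splitting. Suppose that (i) fails. Then some $w$ satisfying \eqref{szego} has an admissible screen with non-empty clear set, and necessarily $\inf\varphi=0$. Let $c$ be the cost of this screen. The open sets $\{\varphi<e^{-j}\}$, $j\ge0$, are non-empty proper subsets of $\T$. Denote their measures by $v_j>0$.

For $j\ge1$, let $k=k(j)\geq1$ be the least index for which $V=\{\varphi_k<e^{-j}\}$ has measure at least $(1-2^{-j})v_j$, and put $y_j=2^{-k}$. By minimality and \eqref{weak},
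\[
2^{-j}v_j\le|\{\varphi<e^{-j}\le\varphi_{k-1}\}|\le ce^j/M(y_j).
\]
By minimality again, there is a point $x$ with $\varphi_k(x)<e^{-j}\le\varphi_{k-1}(x)$. The interval $B(x,y_j)$ lies in $U_k$, and $\varphi_{k-1}\ge e^{-j-1}$ on it. So $y_jM(y_j)\le ce^{j+1}$.

Finally, $B(V,y_j)\subset\{\varphi<e^{1-j}\}$, which gives $v_{j-1}\ge(1-2^{-j})v_j+y_j$. Since $\prod_{l\geq1}(1-2^{-l})>1/4$, iteration yields $\sum_{l>j}y_l\le4v_j$. Combining the three estimates,
\[
M(y_j)\sum_{l\ge j}y_l\le Ce^{2j}.
\]
Repeating each term of the sequence twice produces a summable sequence satisfying \eqref{forbidden}. So (ii) fails.

Conversely, let $(y_j)$ be summable and satisfy \eqref{forbidden}. Round each $y_j$ up to a power of $2$, and then replace it by $\min_{l\le j}y_l$. Both operations preserve summability and \eqref{forbidden}. Let $2^{-k_1}>2^{-k_2}>\dots$ be the distinct values of the new sequence, and let $j_i$ be the first index at which the value $2^{-k_i}$ is taken. Then
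\[
Y_i:=\sum_{l\ge i}(j_{l+1}-j_l)2^{-k_l}\qquad\text{satisfies}\qquad M(2^{-k_i})Y_i\le Ce^{j_i}.
\]
Put $r_i=2\sum_{l\ge i}j_{l+1}2^{-k_l}$. Changing the order of summation gives $r_i\le4j_i2^{-k_i}+4Y_i\le8j_iY_i$. In particular the series converges, and $r_i\to0$.

Choose $i_0$ with $r_{i_0}<1/4$. Let $U_{k_i}=B(0,r_i)$ for $i\ge i_0$, and let all other $U_n$ be empty. The clear set has positive measure. For $i>i_0$ we have $\varphi_{k_{i-1}}\le e^{-2j_i}$ on $U_{k_i}$, so level $k_i$ contributes at most $Cj_ie^{-j_i}$ to the cost. The cost is therefore finite. The weight given by $\log(1/w)=\sum_{i>i_0}r_i^{-1}1_{U_{k_i}}$ satisfies \eqref{szego}, while $\int\varphi\log(1/w)\,dm\le2\sum_ie^{-2j_i}<\infty$. Splitting does not occur, so (i) fails.
\end{proof}

\subsection{A weight for which sets do not suffice}

\begin{proof}[Proof of Theorem~\ref{thmD}(b)]
Define recursively
\[
n_1=10,\qquad\log P_k=k^{-2}2^{n_k},\qquad n_{k+1}=\lceil2\log_2P_k\rceil .
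\]
Then $P_{k+1}\ge P_k^2$. Choose a smooth increasing $G$ with $P_k\le\log(1/G(2^{-n}))\le2P_k$ for $n_k<n\le n_{k+1}$. Since $\sum_k2^{-n_k}\log(2P_k)<\infty$, condition \eqref{loglog} holds. By \eqref{MG}, for large $k$,
\[
M_{n_k+1}\ge P_k/2,\qquad M_{n_{k+1}-1}\le3P_k .
\]
As $2^{-n_{k+1}}\le P_k^{-2}$, condition \eqref{exp} fails.

We claim that if a screen has finite cost $c$ and non-empty clear set $E$, then $\varphi>0$ almost everywhere in a neighbourhood of $E$. Put $Z_k=\{\varphi_{n_k}<P_k^{-1/2}\}$. For large $k$, \eqref{weak} and the Lipschitz property of $\log\varphi_{n_k}$ give
\begin{equation}\label{Zk}
\big|\{\varphi<P_k^{-1/2}\}\setminus Z_k\big|\le2cP_k^{-1/2},\qquad
\varphi<P_k^{-1/4}\ \text{ on }B(Z_k,k^{-2}/4).
\end{equation}
Fix $k_0$ so large that for $k\ge k_0$ both \eqref{Zk} and $cP_k^{-1/2}<P_k^{-1/4}\le(k+1)^{-2}/4$ hold, and so that $\sum_{k\ge k_0}P_k^{-1/4}<k_0^{-2}/8$.

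Let $k\ge k_0$ and $x\in Z_{k+1}$. On $B(x,P_k^{-1/4})$ we have $\varphi<P_{k+1}^{-1/4}\le P_k^{-1/2}$. This interval is longer than $2cP_k^{-1/2}$, so it meets $Z_k$. By induction, every $Z_k$ with $k\ge k_0$ lies in $B(Z_{k_0},k_0^{-2}/8)$. On the other hand, $\dist(Z_{k_0},E)\ge k_0^{-2}/4$ by \eqref{Zk}. So $B(E,k_0^{-2}/8)$ misses all these $Z_k$. Letting $k\to\infty$ in the first part of \eqref{Zk} proves the claim.

Suppose now that a family $\mathcal E$ as in the theorem exists. The weight $w$ of Lemma~\ref{spikes} does not give splitting, so $\log w$ is integrable on some $A\in\mathcal E$. Since $\log1_A$ is integrable on $A$, the weight $1_A$ does not give splitting either. Thus there is a screen of finite cost, with non-empty clear set, whose shadow vanishes almost everywhere off $A$. By the claim, $A$ contains an interval up to a null set. Then $\log w$ is integrable on that interval, contrary to Lemma~\ref{spikes}.
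\end{proof}

\end{document}
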